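\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\renewcommand{\hat}{\widehat}

\begin{document}

\title{Optimal robust volatility proxies:\\ A sharp persistence threshold for sub-Gaussian deviation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Volatility forecasts are scored against a proxy, and their ranking is reliable when the average deviation of the proxy from the true variance is small. Wang, An and Zhu bounded this deviation, over $T$ periods and with exception probability of order $e^{-z}$, by $O(\sqrt{z/T})$ plus a smoothing bias. They assumed independent returns and thresholds computed from the true local moments. We determine when a proxy computed from the data attains this rate with no bias, allowing dependent returns with conditional kurtosis at most $K$. Suppose that the log-variance moves by at most $1/m$ per period and that $1\ll z\ll T$. There is a sharp threshold at
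$m_*=Kz/\log^2\min\{z,\sqrt{T/z}\}$.
Above it, an explicit proxy has deviation $(1+o(1))\sqrt{2(K-1)z/T}$, and this constant is optimal. Below it, no proxy has deviation $O(\sqrt{z/T})$. The threshold follows from non-asymptotic upper and lower bounds with matching exponents. With no restriction on the volatility, the minimax rate is $\min\{1,\sqrt{e^z/T}\}$. If the proxy may also use the forecasts under comparison, the sub-Gaussian rate holds for arbitrary volatility dynamics, including GARCH.
\end{abstract}

\section{Introduction}

The conditional variance of a financial return is never observed, so any comparison of volatility forecasts relies on a proxy. \cite{HL06} and \cite{Patton} identified the losses for which an unbiased proxy preserves the ranking of forecasts in expectation. In a finite sample this is not enough, because a few extreme returns can reverse the ranking.

\cite{WAZ} studied this problem non-asymptotically and reduced it to bounding a weighted average of the relative errors of the proxy. Their main result (Theorem 5 there) gives a sub-Gaussian bound for an exponentially weighted Huber proxy. It requires independent returns, a smoothing window of length at least of order $\sqrt T$, strong convexity of the empirical loss, and robustification parameters computed from the true local fourth moments. The bound also carries a smoothing bias. They list volatility that depends on past returns among the open questions.

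One would like a proxy that is computed from the data, tolerates dependence, has no smoothing bias, attains the best possible constant, and needs no regularity of the volatility path. We show that the last requirement is incompatible with sub-Gaussian deviation, and we find how much regularity is necessary and sufficient for all the others. At the choice $z=\log T$ made by \cite{WAZ}, the volatility has to persist for
\[
(1+o(1))\,\frac{K\log T}{(\log\log T)^2}
\]
periods, where $K$ bounds the kurtosis. Their bound needs a persistence of order at least $T/\sqrt{\log T}$ to give the same rate uniformly. The obstruction concerns proxies that must serve every pair of forecasts. It disappears when the proxy is scaled by the forecasts under comparison.

Our tools come from robust mean estimation. The influence function and the exponential moment argument behind the constant $\sqrt2$ are due to \cite{Catoni}, and \cite{WR23} developed their supermartingale form. \cite{DLLO} studied the limits of sub-Gaussian estimation, \cite{LV} attained $\sqrt2$ with unknown variance, and \cite{PZ26} obtained exact error exponents over moment classes. These papers estimate one common mean. Here the mean and the scale vary together over an unbounded range, and the difficulty lies in telling a run of outliers from a rise in volatility. On the forecasting side, \cite{CR24} and \cite{Coelho} give finite-sample comparisons that use known ranges of the score differences, and \cite{FMP26} study tests for score differences with infinite variance. We know of no earlier lower bound on the persistence that a volatility proxy requires.

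Section \ref{sec2} recalls the evaluation problem and the earlier bound. Section \ref{sec3} constructs the proxy and states the upper bound, the lower bounds and the threshold. Section \ref{sec4} treats proxies that use the forecasts, and Section \ref{sec5} discusses limitations. The appendix contains the proofs.

\section{Evaluation of volatility forecasts}\label{sec2}

\subsection{From loss comparison to proxy deviation}

Let the returns $X_1,\dots,X_T$ be martingale differences for a filtration $(\cF_t)$, with $\sigma_t^2=\EE(X_t^2\mid\cF_{t-1})\in(0,\infty)$. A sequence is \emph{predictable} if its $t$-th term is $\cF_{t-1}$-measurable. The robust losses of \cite{Patton} have the form $L(v,h)=L_0(v)+L_1(h)+\phi(h)v$. The squared error has $\phi(h)=-2h$ and the quasi-likelihood loss has $\phi(h)=1/h$.

For predictable forecasts $h_{1t},h_{2t}$, put $\Delta=T^{-1}\sum_t\{L(\sigma_t^2,h_{2t})-L(\sigma_t^2,h_{1t})\}$. The term $L_0$ cancels, so $\Delta$ is affine in the variances. Let $\hat\Delta$ be its value at a proxy $(\hat\sigma_t^2)$. Then
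\begin{equation}\label{eq:D}
\hat\Delta-\Delta=D(q):=\frac1T\sum_{t=1}^Tq_t\Big(\frac{\hat\sigma_t^2}{\sigma_t^2}-1\Big),
\qquad q_t=\sigma_t^2\{\phi(h_{2t})-\phi(h_{1t})\}.
\end{equation}
A false ranking therefore requires $|D(q)|\ge|\Delta|$.

\subsection{The earlier deviation bound}

Theorem 5 of \cite{WAZ} concerns independent returns, deterministic $\sigma_t$ and deterministic weights $|q_t|\le Q$. It states that their Huber proxy satisfies, with probability at least $1-2e^{-z}$,
\begin{equation}\label{eq:old}
D(q)\le CQ\sqrt{\frac zT}+\frac1T\sum_{t=1}^T\frac{(\delta_{0,t}+4\delta_{1,t})q_t}{\sigma_t^2}.
\end{equation}
Here $\delta_{0,t}$ is a forward weighted average of $\sigma_s^2-\sigma_t^2$ with effective sample size $n_{\rm eff}$, and $\delta_{1,t}\ge0$ is a quadratic analogue. With the constant $c$ in their hypotheses held fixed, they require $n_{\rm eff}\gtrsim\sqrt T$ and $z\lesssim\sqrt T$. The threshold at time $t$ is proportional to $(\kappa_t^\dagger)^{1/2}$, where $\kappa_t^\dagger$ is a local average of the unknown $\mathrm{Var}(X_s^2)$.

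For $\sigma_t^2=e^{t/m}$ and $q_t=1$, the last term of \eqref{eq:old} is at least of order $n_{\rm eff}/m$. The right-hand side is then $O(\sqrt{z/T})$ only if $m\gtrsim T/\sqrt z$.

\section{Robust volatility proxies}\label{sec3}

\subsection{Problem setup}

Fix $K>1$, and write $\kappa=K-1$ and $\xi_t=X_t^2/\sigma_t^2$.

\begin{assumption}\label{a1}
$\EE(\xi_t^2\mid\cF_{t-1})\le K$ almost surely for all $t$.
\end{assumption}

\begin{assumption}\label{a2}
$|\log\sigma_s^2-\log\sigma_t^2|\le\gamma+|s-t|/m$ almost surely for all $s,t$.
\end{assumption}

We call $m>0$ the \emph{persistence length}. The parameter $\gamma\ge0$ allows roughness: any path with $\max_t\sigma_t^2\le e^\gamma\min_t\sigma_t^2$ qualifies for every $m$. Both $\sigma_t$ and the law of $\xi_t$ may depend on the past.

In this section a \emph{proxy} is a measurable map from $(X_1^2,\dots,X_T^2)$ to $(\hat\sigma_1^2,\dots,\hat\sigma_T^2)\in\mathbb R^T$. It may depend on $(T,z,K,m,\gamma)$, but not on the weights. The \emph{minimax deviation} $\varepsilon^*(T,z,m)$ is the infimum of those $\varepsilon$ for which some proxy satisfies
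\begin{equation}\label{eq:goal}
\PP\{|D(q)|>\varepsilon\}\le e^{-z}
\end{equation}
for every process obeying Assumptions \ref{a1} and \ref{a2} and all predictable weights $|q_t|\le1$. Define $\varepsilon^*(T,z,0)$ in the same way without Assumption \ref{a2}. Note that $\varepsilon^*$ is nonincreasing in $m$.

Applying \eqref{eq:goal} to $Q^{-1}q_t\one\{|q_t|\le Q\}$ with $q_t$ from \eqref{eq:D} gives, for any two predictable forecasts and any $Q>0$,
\[
\PP\Big\{|\hat\Delta-\Delta|>Q\varepsilon,\ \max_t|q_t|\le Q\Big\}\le e^{-z}.
\]

\subsection{A block-capped Catoni proxy}\label{sec:construct}

We use the influence function of \cite{Catoni},
\[
\psi(x)=-\log(1-x+x^2/2)\quad(0\le x\le1),\qquad\psi(x)=\log2\quad(x\ge1).
\]
Fix $\eta\in(0,1)$, and let $A$ be a large even integer depending only on $(K,\gamma,\eta)$. Replace $m$ by $\min(m,z)$, which preserves Assumption \ref{a2}, and set
\begin{equation}\label{eq:tuning}
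\begin{gathered}
\rho=e^{(1+\eta)\sqrt{Kz/m}},\qquad Z=\max(z,\rho),\qquad\lambda=\sqrt{\frac{2Z}{\kappa T}},\qquad a=\gamma+\frac6A,\\
n=\Big\lfloor\frac mA\Big\rfloor,\qquad\theta=\frac n{4A^4K^2},\qquad M=Ke^{4A+a}(1+n\lambda),\\
J=\Big\lceil\frac{z+\log T}\theta\Big\rceil,\qquad
H=\Big\lceil(1+\eta/2)\sqrt{Kz/m}+AK\log(4KA^2)\Big\rceil.
\end{gathered}
\end{equation}
Form the blocks $B_k=\{(k-1)n+1,\dots,kn\}$ for $k\le\lfloor T/n\rfloor$. Call $k$ \emph{interior} if $A(J+H)<k\le\lfloor T/n\rfloor-A(J+H)$.

\emph{Block scales.} For $y\in[0,\infty)^n$ define, with $\sup\emptyset=0$,
\[
\mu(y)=\sup\Big\{v>0:\ \frac1n\sum_{i=1}^n\min\Big(\frac{y_i}v,AK\Big)\ge1-\frac1A,\quad
\#\Big\{i:y_i\ge\frac vA\Big\}\ge\Big(1-\frac3A\Big)\frac nK\Big\}.
\]
Put $f_k=\log\mu((X_t^2)_{t\in B_k})\in[-\infty,\infty)$.

\emph{Pilot.} For interior $k$ and $1\le i\le J+H$, let $W_{k,i}=\{l:0<|l-k|\le Ai\}$. Let $f_{k,i}$ be the $i$-th smallest of the numbers $f_l+|l-k|/A$, $l\in W_{k,i}$. Define $s_k\ge0$ by
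\begin{equation}\label{eq:pilot}
\log s_k=\max_{1\le j\le J}\Big\{\min_{j\le i\le J+H}f_{k,i}-(j-1)\Big\}.
\end{equation}
The comparison across windows is in the spirit of \cite{Lepski}. Because of the minimum, a high value must be confirmed over a long stretch of data. Because of the maximum, a few uninformative blocks cannot drive the pilot to zero.

\emph{Truncation and cap.} For interior $k$ with $s_k>0$ and $t\in B_k$, set
\begin{equation}\label{eq:proxy}
\hat\sigma_t^2=w_k\,\frac{s_k}\lambda\,\psi\Big(\frac{\lambda X_t^2}{s_k}\Big),\qquad
w_k=\frac M{\max\{M,\ \sum_{u\in B_k}\psi(\lambda X_u^2/s_k)\}}.
\end{equation}
At all other times set $\hat\sigma_t^2=0$. The factor $w_k$ limits the damage from a block whose pilot is too high.

\subsection{Average deviation of the proxy}

\begin{thm}\label{thm:upper}
Fix $K>1$, $\gamma\ge0$ and $\eta\in(0,1)$, and let $c_\gamma=1+4K(e^\gamma-1)/\kappa$. There is $C=C(K,\gamma,\eta)$ such that, for all $T\ge1$ and $m,z\ge C$,
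\begin{equation}\label{eq:upper}
\varepsilon^*(T,z,m)\le(c_\gamma+\eta)\sqrt{\frac{2\kappa z}T}
+C\Big(\sqrt{\frac{\rho_+}T}+\frac{z\rho_+}T\Big),\qquad\rho_+=e^{(1+\eta)\sqrt{Kz/m}}.
\end{equation}
The proxy \eqref{eq:proxy} attains this bound whenever the bound is below one. Otherwise the zero proxy attains it.
\end{thm}

\begin{rem}
Unlike \eqref{eq:old}, the bound is two-sided and has no smoothing bias. It needs no independence, no strong convexity, no restriction $z\lesssim\sqrt T$, and no knowledge of the local moments beyond $K$. Its leading term still involves the central moment $\kappa$. Assumption \ref{a2} and the smoothness condition of \cite{WAZ} are not nested. Remark \ref{rem:oracle} shows that neither is needed once the local scale is known up to a constant factor.
\end{rem}

\subsection{Lower bounds and the persistence threshold}

All three terms in \eqref{eq:upper} are necessary, and the exponent $\sqrt{Kz/m}$ is exact.

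\begin{thm}\label{thm:lower}
Fix $K>1$ and $\eta\in(0,1)$. There are $c,C>0$ depending only on $(K,\eta)$ such that, for all $\gamma\ge0$, $m\ge C$ and $C\le z\le T/C$,
\[
\varepsilon^*(T,z,m)\ge\max\bigg[(1-\eta)\sqrt{\frac{2\kappa z}T},\ \
c\min\Big\{1,\sqrt{\frac{\rho_-}T}+\frac{z\rho_-}T\Big\}\bigg],\qquad\rho_-=e^{(1-\eta)\sqrt{Kz/m}}.
\]
This holds even if \eqref{eq:goal} is required only for independent returns, deterministic volatilities and deterministic weights.
\end{thm}

\begin{rem}
The mechanism is as follows. With probability about $e^{-mH^2/K}$, a trough of the volatility produces the data typical of a peak that is $r=e^H$ times higher. A proxy must preserve most of the mass of real peaks, including outliers of relative size about $\sqrt{T/r}$. On a false peak, the same output gives a total relative error of at least about $mr+\sqrt{Tr}$.
\end{rem}

\begin{cor}[Sharp threshold]\label{cor}
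Fix $K>1$, $\gamma\ge0$ and $\delta\in(0,1)$. Let $z\to\infty$ and $z/T\to0$, and put
\[
m_*=\frac{Kz}{\log^2\min\{z,\sqrt{T/z}\}}.
\]
\begin{enumerate}
\item[(i)] If $m\ge(1+\delta)m_*$, then $\varepsilon^*(T,z,m)\asymp\sqrt{z/T}$. If also $\gamma=0$, then
\[
\varepsilon^*(T,z,m)=(1+o(1))\sqrt{2\kappa z/T}.
\]
\item[(ii)] If $0\le m\le(1-\delta)m_*$, then $\varepsilon^*(T,z,m)/\sqrt{z/T}\to\infty$.
\end{enumerate}
\end{cor}

In case (i) the value of $m$ need not be known, since the proxy tuned to $(1+\delta)m_*$ serves every larger $m$. At the other extreme, without Assumption \ref{a2}, no proxy improves in order on the better of $X_t^2$ and $0$.

\begin{thm}\label{thm:rough}
There are $c,C>0$ depending only on $K$ such that, for all $T\ge1$ and $z\ge C$,
\[
c\min\{1,\sqrt{e^z/T}\}\le\varepsilon^*(T,z,0)\le\min\{1,\sqrt{\kappa e^z/T}\}.
\]
\end{thm}

\section{Proxies that use the predictors}\label{sec4}

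Suppose now that the forecasts are known when the proxy is built. Let $G_t>0$ be an observed predictable bound on $|\phi(h_{it})-\phi(h_{jt})|$ over all pairs under comparison. The error \eqref{eq:D} for any pair has the form
\[
\widetilde D(g)=\frac1T\sum_{t=1}^Tg_t(\hat\sigma_t^2-\sigma_t^2),\qquad g_t\text{ predictable},\quad|g_t|\le G_t.
\]
The envelope $G_t$ can take the place of the pilot.

\begin{thm}\label{thm:aware}
Under Assumption \ref{a1} alone, the following hold for all $T\ge1$, $z>0$ and all such $g$.
\begin{enumerate}
\item[(i)] Suppose $G_t\sigma_t^2\le Q$. Put $\lambda=\sqrt{2z/(\kappa T)}$ and $\hat\sigma_t^2=Q(\lambda G_t)^{-1}\psi(\lambda G_tX_t^2/Q)$. Then
\[
\PP\Big\{|\widetilde D(g)|>Qe^\lambda\Big(1+\frac\lambda{6\kappa}\Big)\sqrt{\frac{2\kappa z}T}\Big\}\le2e^{-z}.
\]
\item[(ii)] Let $\hat\tau$ be the $(\lfloor4z\rfloor+1)$-th largest of the numbers $G_tX_t^2$, or zero if $\lfloor4z\rfloor\ge T$. Put $\hat\sigma_t^2=\min(X_t^2,\hat\tau/G_t)$. Then for every $v>0$,
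\[
\PP\Big\{|\widetilde D(g)|>6\sqrt{\frac{vz}T},\quad\frac1T\sum_{t=1}^TG_t^2\,\EE(X_t^4\mid\cF_{t-1})\le v\Big\}\le3e^{-z}.
\]
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:oracle}
Theorem \ref{thm:aware} covers GARCH and stochastic volatility models with bounded conditional kurtosis, and the proxy in (ii) uses none of $K$, $Q$ and $v$. Its proof adapts known arguments for Catoni's estimator \citep{Catoni,WR23} and for the trimmed mean \citep{LM21}. We include it to locate the source of the obstruction in Theorems \ref{thm:lower} and \ref{thm:rough}.

Suppose in particular that $\kappa_t^\dagger$ is known, as in \eqref{eq:old}, and that $\kappa_t^\dagger\asymp\sigma_t^4$. Taking $G_t$ proportional to $(\kappa_t^\dagger)^{-1/2}$ in (ii) gives one proxy with $|D(q)|\lesssim Q\sqrt{z/T}$, with probability $1-3e^{-z}$, for each predictable $|q_t|\le Q$. There is then no bias term and no smoothness condition.
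\end{rem}

\section{Discussions}\label{sec5}

Under bounded kurtosis, a proxy that serves all forecasts can be sub-Gaussian above the persistence length $m_*$ and cannot be below it. For log-Lipschitz paths above the threshold, heavy tails, dependence and the unknown path cost nothing to first order, because the constant $\sqrt{2\kappa}$ is already forced by i.i.d.\ gamma-distributed squared returns.

The results have limitations. The constants in \eqref{eq:tuning} were chosen for the proof and are too large for practical use, and we report no numerical study. The proxies of Theorem \ref{thm:aware} can be used as stated. Our target $\Delta$ is the average conditional loss difference, as in \cite{CR24}. Passing to its unconditional mean needs concentration of the forecasts themselves, which is the subject of Theorem 7 of \cite{WAZ} and is not treated here.

We leave open the best leading constant for $\gamma>0$, adaptation to unknown $K$ in Theorem \ref{thm:upper}, and the exact order of $\varepsilon^*$ for bounded $m>0$. The threshold may also change if the $\xi_t$ are assumed identically distributed.

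\appendix
\section{Proofs}

We use two classical inequalities. The Azuma--Hoeffding inequality says that, for adapted $Y_1,\dots,Y_n\in[0,b]$, each tail of $\sum_i\{Y_i-\EE(Y_i\mid\cF_{i-1})\}$ at level $x$ has probability at most $e^{-2x^2/(nb^2)}$. The Paley--Zygmund inequality says that $\PP(\xi\ge u)\ge(1-u)^2/\EE\xi^2$ if $\xi\ge0$, $\EE\xi=1$ and $0<u<1$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(i)] For $x\ge0$ we have $0\le\psi(x)\le\min(x,1)$ and $x-\psi(x)\le x^2$. If $|\log r|\le a$, then $|r\psi(x/r)-\psi(x)|\le(e^a-1)\min(x^2,1)$.
\item[(ii)] Let $a_t\in[-1,1]$ and $u_t\in[0,\lambda]$ be predictable, and let $\chi(\lambda)=\frac12\lambda^2e^\lambda(\kappa+\lambda/3)$. Under Assumption \ref{a1}, for $x>0$,
\[
\PP\Big[\Big|\sum_{t=1}^Ta_t\{\psi(u_t\xi_t)-u_t\}\Big|>x+T\chi(\lambda)\Big]\le2e^{-x}.
\]
\item[(iii)] Let finitely many $Y_i\in[0,1]$ be adapted to $(\mathcal G_i)$, and let $\vartheta,x>0$. With probability at least $1-e^{-x}$, $\sum_iY_i\le e^\vartheta\sum_i\EE(Y_i\mid\mathcal G_{i-1})+x/\vartheta$.
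\end{enumerate}
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:basic}]
(i) On $[0,1]$ we have $1-\psi'(x)=(x^2/2)/(1-x+x^2/2)\in[0,x^2]$, which gives the first claims. For $u\le1$, $\psi(u)-u\psi'(u)$ is the difference of $u\{1-\psi'(u)\}$ and $u-\psi(u)$, and both lie in $[0,u^2]$. For $u\ge1$ it equals $\log2$. Hence
\[
|\partial_r\{r\psi(x/r)\}|\le\min(x^2/r^2,1)\le\max(1,r^{-2})\min(x^2,1).
\]
Integrate between $1$ and $r$.

(ii) We have $e^{\pm\psi(x)}\le1\pm x+x^2/2$, because $(1+x+x^2/2)(1-x+x^2/2)\ge1$ and $1-x+x^2/2\ge1/2$. Conditionally on $\cF_{t-1}$, with $u=u_t$, it follows that
\[
\EE e^{\pm\{\psi(u\xi_t)-u\}}\le e^{\mp u}(1\pm u+Ku^2/2)\le1+\chi(u)\le e^{\chi(\lambda)}.
\]
Here we used $1+u+u^2/2\le e^u$ and $1-u+u^2/2\le e^{-u}+u^3/6$. By Jensen's inequality the final bound persists when the exponent is multiplied by $a_t$. Multiply over $t$ and apply Markov's inequality.

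(iii) Use $e^{\vartheta y}\le1+\vartheta e^\vartheta y$ on $[0,1]$ in the same way.
\end{proof}

For the next two lemmas and Theorem \ref{thm:upper}, Assumptions \ref{a1} and \ref{a2} are in force and we use the notation of Section \ref{sec:construct}. Fix an even $A\ge28/\eta$ so large that
\begin{equation}\label{eq:A}
\frac{8K(e^a-1)}\kappa+\frac{2Ke^a/\kappa+7}A\le2(c_\gamma-1)+\eta.
\end{equation}
Then take $m\le z$ with $m$ sufficiently large in terms of $(K,\gamma,\eta)$. Constants $C$ depend only on these three parameters. Put
\[
x_t=\lambda\xi_t,\qquad U_k=\sum_{t\in B_k}x_t,\qquad e_k=\log\mu((\xi_t)_{t\in B_k}),\qquad\nu=\lceil(1-3/A)n/K\rceil.
\]
Call block $k$ \emph{good} if $0\le e_k\le3/A$, and \emph{bad} otherwise.

\begin{lem}\label{lem:block}
Conditionally on $\cF_{(k-1)n}$, block $k$ is bad with probability at most $3e^{-4\theta}$. For $x\ge0$, the event $e_k>x$ has conditional probability at most $(2KA^2)^ne^{-2\nu x}$.
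\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:block}]
Conditionally on $\cF_{t-1}$,
\[
\EE\min(\xi_t,AK)\ge1-\frac1{4A},\qquad
\PP\Big(\xi_t\ge\frac1A\Big)\ge\frac{1-2/A}K,\qquad
\EE\min(e^{-3/A}\xi_t,AK)\le1-\frac2A.
\]
The first bound uses $(y-b)_+\le y^2/(4b)$, the second is Paley--Zygmund, and the third uses $e^{-3/A}\le1-2/A$. Apply Azuma--Hoeffding three times, each with exception probability at most $e^{-n/(A^4K^2)}=e^{-4\theta}$. Outside these events, both conditions defining $\mu$ hold at $v=1$, and the first fails at $v=e^{3/A}$ and hence at all larger $v$. The block is then good.

If $e_k>x$, then $\nu$ of the $\xi_t$ in the block exceed $e^x/A$. By Markov's inequality, successive conditioning and a union bound, this has probability at most $2^n(KA^2e^{-2x})^\nu$. Finally, $\nu\le n$.
\end{proof}

For interior $k$ and $1\le j\le J+H$, let $I_{k,j}$ indicate that $W_{k,j}$ contains at least $j$ bad blocks. Let $R_k$ be the largest $j$ with $I_{k,j}=1$, or zero if there is none. For $t\in B_k$ let $r_t=s_k/\sigma_t^2$, and define the overshoot event $O_k=\{\max_{t\in B_k}r_t>e^{a+H+1}\}$.

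\begin{lem}\label{lem:pilot}
For interior $k$ and $1\le j\le J+H$:
\begin{enumerate}
\item[(i)] if $R_k<J$, then $|\log r_t|\le a+R_k$ for all $t\in B_k$;
\item[(ii)] $\EE I_{k,j}\le e^{-2\theta j}$ and $3e^{a+j}\,\EE(I_{k,j}U_k^2\mid\cF_{(k-Aj-1)n})\le e^{-2\theta j}n\lambda^2$;
\item[(iii)] $\EE(U_k^2\one_{O_k})\le Kn^2\lambda^2e^{-(1+\eta/2)z}$.
\end{enumerate}
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:pilot}]
Let $\gamma'=\gamma+1/A$. For $t\in B_k$ and $s\in B_l$ we have $|\log\sigma_s^2-\log\sigma_t^2|\le\gamma'+|l-k|/A$. Since $\mu$ is monotone and homogeneous of degree one,
\begin{equation}\label{eq:sandwich}
e_l-\gamma'\le f_l+|l-k|/A-\log\sigma_t^2\le e_l+\gamma'+2|l-k|/A.
\end{equation}

(i) If $i>R_k$, at most $i-1$ blocks of $W_{k,i}$ are bad. In particular, more than $i$ of the $2i$ blocks with $0<|l-k|\le i$ are good. By \eqref{eq:sandwich},
\[
-\gamma'\le f_{k,i}-\log\sigma_t^2\le\gamma'+(3+2i)/A.
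\]
Taking $j=R_k+1$ in \eqref{eq:pilot} gives $\log r_t\ge-\gamma'-R_k$. For the upper bound take, for each $j$, the index $i=\max(j,R_k+1)\le j+R_k$. This gives $\log r_t\le\gamma'+5/A+R_k=a+R_k$.

(ii) Suppose that $k\notin S$, and that the events $E_l\in\cF_{ln}$, $l\in S$, satisfy $\PP(E_l\mid\cF_{(l-1)n})\le p_l$ for constants $p_l$. Since $\EE(U_k^2\mid\cF_{(k-1)n})\le Kn^2\lambda^2$, successive conditioning gives
\begin{equation}\label{eq:product}
\EE\prod_{l\in S}\one_{E_l}\le\prod_{l\in S}p_l,\qquad
\EE\Big(U_k^2\prod_{l\in S}\one_{E_l}\Big)\le Kn^2\lambda^2\prod_{l\in S}p_l.
\end{equation}
The same holds conditionally on the history before all the blocks involved. Apply this to each of the at most $(2eA)^j$ subsets of $W_{k,j}$ of size $j$, with $p_l=3e^{-4\theta}$. Both claims follow once $18e^{a+2}AKn\le e^{2\theta}$, which holds for large $m$.

(iii) On $O_k$ there are $t\in B_k$ and $j\le J$ such that $i=j+H$ satisfies $f_{k,i}-\log\sigma_t^2>a+i$. By \eqref{eq:sandwich}, all but at most $i-1$ of the $Ai$ blocks with $0<|l-k|\le Ai/2$ then satisfy
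\[
e_l>i-2|l-k|/A.
\]
These $Ai$ thresholds lie in $[0,i]$ and sum to $Ai^2/2-i$. After at most $i-1$ are removed, the sum is at least $(A/2-1)i^2$. Take a union bound over $i$ and over the set of retained blocks. Lemma \ref{lem:block} and \eqref{eq:product} give
\[
\frac{\EE(U_k^2\one_{O_k})}{Kn^2\lambda^2}\le\sum_{i>H}2^{Ai}(2KA^2)^{nAi}e^{-\nu(A-2)i^2}.
\]
For $m\ge A^2$ we have $\nu(A-2)\ge(1-6/A)m/K$. By the definition of $H$, for $i>H$,
\[
2^{Ai}(2KA^2)^{nAi}\le(4KA^2)^{mi}\le e^{mi^2/(AK)}.
\]
For large $m$ the sum is therefore at most
\[
\sum_{i>H}e^{-(1-7/A)mi^2/K}\le e^{-(1-7/A)mH^2/K}\le e^{-(1-7/A)(1+\eta)z}\le e^{-(1+\eta/2)z}.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:upper}]
Replacing $m$ by $\min(m,z)$ changes $\rho_+$ by a factor of at most $e^{2\sqrt K}$, so assume $m\le z$ and $\rho_+=\rho$. We may also assume that $\lambda$ is below a small constant. Otherwise $z\rho/T\ge Z/T$ is bounded below, and the right-hand side of \eqref{eq:upper} exceeds one for large $C$. The zero proxy has $|D(q)|\le1$.

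Let $\hat x_t=\lambda\hat\sigma_t^2/\sigma_t^2$. Then
\begin{equation}\label{eq:split}
\lambda T|D(q)|\le\Big|\sum_tq_t\{\psi(x_t)-\lambda\}\Big|+\sum_t|\hat x_t-\psi(x_t)|.
\end{equation}
The last sum does not involve $q$, which is why the pilot may use future returns.

\medskip\noindent\emph{Step 1: a pathwise bound.}
By Lemma \ref{lem:pilot}(ii), all interior blocks have $R_k<J$ outside an event of probability at most $2Te^{-2\theta J}\le2e^{-2z}$. Work outside that event. On an interior block, $\hat x_t=w_kr_t\psi(x_t/r_t)$. Put
\[
\ell_k=\sum_{t\in B_k}|\hat x_t-\psi(x_t)|,\qquad S_k=\sum_{t\in B_k}\min(x_t,1),\qquad\Theta_k=S_k\one\{S_k>e^{-a}M\}.
\]
If $R_k=0$, both $\psi(x_t/r_t)$ and $r_t\psi(x_t/r_t)$ are at most $e^a\min(x_t,1)$. So $w_k<1$ forces $S_k>e^{-a}M$, and Lemma \ref{lem:basic}(i) gives
\[
\ell_k\le(e^a-1)\sum_{t\in B_k}\min(x_t^2,1)+e^a\Theta_k.
\]

For any interior block, let $\underline r$ and $\overline r$ be the smallest and largest $r_t$ in it. We have $0\le x_t-\hat x_t\le x_t^2/r_t+(1-w_k)x_t$. Also $1-w_k\le U_k/\underline r$, since $M\ge1$. Together with $0\le x_t-\psi(x_t)\le x_t^2$, this gives the first bound in
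\[
\ell_k\le(1+2/\underline r)U_k^2,\qquad\ell_k\le\overline rM+S_k\le(\overline r+1)M+\Theta_k.
\]
The second comes from the cap. On $O_k$ we have $\underline r\ge e^{-a}\overline r\ge1$, so $\ell_k\le3U_k^2$. Off $O_k$, if $R_k=j\ge1$, then $\ell_k\le\Theta_k+Y_{k,j}$, where
\[
Y_{k,j}=I_{k,j}\min(3e^{a+j}U_k^2,\,b),\qquad b=2e^{a+H+1}M.
\]
Let $\mathcal M$ be the set of times outside the interior blocks. With $k$ ranging over interior blocks, we have shown that
\begin{equation}\label{eq:five}
\begin{aligned}
\sum_t|\hat x_t-\psi(x_t)|\le{}&(e^a-1)\underbrace{\sum_t\min(x_t^2,1)}_{\Sigma_1}
+\underbrace{\sum_{t\in\mathcal M}\min(x_t,1)}_{\Sigma_2}\\
&+3\underbrace{\sum_kU_k^2\one_{O_k}}_{\Sigma_3}
+e^a\underbrace{\sum_k\Theta_k}_{\Sigma_4}
+\underbrace{\sum_{j\le J}\sum_kY_{k,j}}_{\Sigma_5}.
\end{aligned}
\end{equation}

\medskip\noindent\emph{Step 2: the first three sums.}
Recall that $T\lambda^2=2Z/\kappa$ and $z\le Z$. By \eqref{eq:tuning} and $m\le z$,
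\[
|\mathcal M|\le\{2A(J+H)+1\}n\le C(z+\log T).
\]
Apply Lemma \ref{lem:basic}(iii) with $\vartheta=1$ and with $\vartheta=A$. Except with probability $2e^{-2z}$,
\[
\Sigma_1\le eKT\lambda^2+2z\le8KZ/\kappa,\qquad\Sigma_2\le e^A\lambda|\mathcal M|+2z/A\le3Z/A.
\]
The last inequality holds for small $\lambda$, because $\lambda\log T/Z\le\sqrt{2/(\kappa T)}\log T$ and $T\ge2/(\kappa\lambda^2)$. By Lemma \ref{lem:pilot}(iii), Markov's inequality and $n\le z$, we have $\Sigma_3\le Z/A$ except with probability $Cze^{-(1+\eta/2)z}$.

\medskip\noindent\emph{Step 3: the cost of the cap.}
Let $M_1=Ke^{4A}$, $M'=e^{-a}M=M_1(1+n\lambda)$ and $v=M_1n\lambda^2$. Let $\bar S_k$ be $S_k$ minus the sum of the conditional means of its terms, so that $\bar S_k\ge S_k-n\lambda$. The increments of $\bar S_k$ are martingale differences bounded by one, with conditional variance at most $K\lambda^2$. The exponential series therefore gives $\EE\{\cosh(4A\bar S_k)\mid\cF_{(k-1)n}\}\le e^v$.

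On $\{S_k>M'\}$ we have $\bar S_k\ge S_k/2\ge1$, and hence $\cosh(4A\bar S_k)-1\ge e^{AS_k+AM'}/4$. Thus
\[
\EE(e^{A\Theta_k}\mid\cF_{(k-1)n})\le1+4ve^{v-AM'}\le1+4M_1e^{-AM_1}n\lambda^2\le1+n\lambda^2.
\]
It follows that $\Sigma_4\le(T\lambda^2+2z)/A\le2KZ/(\kappa A)$ except with probability $e^{-2z}$.

\medskip\noindent\emph{Step 4: blocks with an inaccurate pilot.}
Let $j_0=\lceil z/\theta\rceil\le Cz/m$. For each $j\le j_0$, split the interior blocks into residue classes modulo $2Aj+1$. The variable $Y_{k,j}$ is $\cF_{(k+Aj)n}$-measurable, so its predecessor in the class is $\cF_{(k-Aj-1)n}$-measurable. Apply Lemma \ref{lem:basic}(iii) to $Y_{k,j}/b$ within each class, with $\vartheta=\theta$ and $x=3z$. Lemma \ref{lem:pilot}(ii) bounds the conditional means. There are at most $3Aj_0^2$ classes in all. So, except with probability $3Aj_0^2e^{-3z}\le e^{-2z}$,
\[
\sum_{j\le j_0}\sum_kY_{k,j}\le2e^{-\theta}T\lambda^2+9Abj_0^3.
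\]
The terms with $j>j_0$ have total expectation at most $T\lambda^2e^{-2z-\theta}$. Their sum is thus at most $e^{-\theta}T\lambda^2$ except with probability $e^{-2z}$. Moreover,
\[
bj_0^3\le C(z/m)^3e^{(1+\eta/2)\sqrt{Kz/m}}(1+z\lambda)\le C\rho(1+z\lambda).
\]
For large $m$ we obtain $\Sigma_5\le Z/A+C\rho(1+z\lambda)$.

\medskip\noindent\emph{Step 5: conclusion.}
By Lemma \ref{lem:basic}(ii), except with probability $2e^{-z-2}$, the first term of \eqref{eq:split} is at most
\[
z+2+Ze^\lambda\{1+\lambda/(3\kappa)\}\le(2+\eta)Z.
\]
For large $z$, all the exception probabilities add up to less than $e^{-z}$. Combining \eqref{eq:A}, \eqref{eq:split} and \eqref{eq:five},
\[
\lambda T|D(q)|\le2(c_\gamma+\eta)Z+C\rho(1+z\lambda).
\]
Finally, $2Z/(\lambda T)=\sqrt{2\kappa Z/T}\le\sqrt{2\kappa z/T}+\sqrt{2\kappa\rho/T}$ and $\rho/(\lambda T)\le\sqrt{\kappa\rho/T}$. This proves \eqref{eq:upper}.
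\end{proof}

In the lower bounds we specify the laws of independent variables $X_t^2$ and give the $X_t$ independent symmetric signs. We use the following fact twice: a sum $\sum_i\pm b_i$ with independent fair signs has absolute value at least $\max_i|b_i|$ with probability at least $1/2$. To see this, flip the sign of the largest term.

\begin{lem}\label{lem:mix}
Let $c_K=\min(1/2,\kappa/3)$ and $s>0$. Let $G$ be a finitely supported law on $[0,\infty)$ with second moment at most $w$, where $w\ge s^2$. There is a finitely supported law $F\ge(c_Ks^2/w)G$ on $[0,\infty)$ with mean $s$ and second moment at most $Ks^2$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:mix}]
Put $p=c_Ks^2/w\le c_K$. Since $p\sqrt w\le s$, some $y\in[0,s/(1-p)]$ gives $F=pG+(1-p)\delta_y$ the mean $s$. The second moment of $F$ is at most $c_Ks^2+s^2/(1-p)\le(1+3c_K)s^2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:lower}]
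Fix a proxy satisfying \eqref{eq:goal}. All the models below satisfy Assumption \ref{a2} with $\gamma=0$. The notation of Section \ref{sec:construct} is no longer in force.

\medskip\noindent\emph{Step 1: the sub-Gaussian term.}
This is a standard change of measure. Let $\delta=(1-\eta)\sqrt{2\kappa z/T}$, which is at most $\eta$ when $C$ is large. Under $\PP_d$, let the $X_t^2$ be i.i.d.\ gamma with shape $1/\kappa$ and mean $1/(1-d)$, so that $\EE\xi_t^2=K$. For $q_t\equiv1$ we have $D=(1-d)\bar s-1$, where $\bar s=T^{-1}\sum_t\hat\sigma_t^2$.

One of the events $\{\bar s\le1\}$ and $\{\bar s\ge1\}$ has $\PP_0$-probability at least $1/2$. Take $d=\delta$ or $d=-\delta$ respectively, so that $|D|\ge\delta$ on this event. Under $\PP_0$, the log-likelihood ratio $\kappa^{-1}\{T\log(1-d)+d\sum_tX_t^2\}$ has mean at least $-T\delta^2/\{2\kappa(1-\delta)\}\ge-(1-\eta)z$ and variance at most $2z$. By Chebyshev's inequality,
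\[
\PP_d(|D|\ge\delta)\ge\tfrac14e^{-(1-\eta)z-2\sqrt{2z}}>e^{-z}.
\]
Hence $\varepsilon\ge\delta$. This also proves the second bound when $H_0:=\sqrt{Kz/m}$ is bounded by a constant. From now on $H_0$ is large in terms of $(K,\eta)$.

\medskip\noindent\emph{Step 2: peaks and troughs.}
Put
\[
\ell=\Big\lfloor\Big(1-\frac\eta2\Big)\frac{mH_0}2\Big\rfloor,\quad H=\frac{2\ell}m,\quad r=e^H,\quad v=\sqrt r,\quad
n=\Big\lceil\frac{\eta\ell}{4K}\Big\rceil,\quad L=2\ell+2+n.
\]
Then $m\le n\asymp L\le2mH\le z$. A \emph{segment} consists of $L$ consecutive times: a ramp with heights $u=0,1/m,\dots,\ell/m$, a plateau of $n$ times, and the same ramp reversed. For a parameter $d\in[0,1/m]$, let $\pi=d^2/\kappa<1$. We define three laws $P_0,P_1,P_2$ for the squared returns of a segment, each with independent coordinates.

\begin{itemize}
\item \emph{Type 0.} At ramp height $u$, $X_t^2=Ke^u$ with probability $1/K$, and $X_t^2=0$ otherwise. On the plateau, $X_t^2=v$.
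\item \emph{Type 1.} The ramps are as in type 0. On the plateau, $X_t^2$ equals the \emph{outlier} $v(1+\kappa/d)$ with probability $\pi$, and equals $v$ otherwise. Its mean is $v(1+d)$ and its variance is at most $\kappa v^2$. For $d=0$ we put $P_1=P_0$.
\item \emph{Type 2.} At ramp height $u$, use Lemma \ref{lem:mix} with $s=e^{-u}$, $w=Ke^{-2u}$ and $G=(1-e^{-4u}/K)\delta_0+(e^{-4u}/K)\delta_{Ke^u}$. On the plateau, use it with $s=1/v$, $w=4Kv^2$ and $G$ the plateau law of type 1.
\end{itemize}

Concatenate $N\le T/L$ segments and put $X_t^2=1$ at the remaining times. Every sequence of types satisfies Assumptions \ref{a1} and \ref{a2}. Draw the types independently: type 0 with probability $(1-\pi)^n/3$, type 1 with probability $1/3$, and type 2 otherwise. Put $E=T\varepsilon$. Suppose the weights depend only on the types and on independent random signs. Then, by conditioning, $T|D(q)|>E$ has probability at most $e^{-z}$.

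Call the data of a segment \emph{typical} if
\[
\sum_{\text{ramps}}u\,\one\{X_t^2>0\}\le\Big(1+\frac\eta4\Big)\frac{\ell(\ell+1)}{Km}.
\]
Under $P_1$ the sum has mean $\ell(\ell+1)/(Km)$ and is independent of the plateau. By Hoeffding's inequality, the segment is atypical with probability at most $e^{-\eta^2\ell/(16K^2)}$, which is at most $r^{-2}$ for large $m$. For typical data $y$ in the support of $P_1$, Lemma \ref{lem:mix} gives
\begin{align*}
\log\frac{P_1(y)}{P_2(y)}
&\le L\log\frac{4K}{c_K}+4\Big(1+\frac\eta4\Big)\frac{\ell(\ell+1)}{Km}+2Hn\\
&\le\Big(1+\frac\eta2\Big)\frac{mH^2}K+C_KmH\le\Big(1-\frac\eta4\Big)z,
\end{align*}
where $C_K$ depends only on $K$. The last step uses $mH^2/K\le(1-\eta/2)^2z$ and $mH\le Kz/H_0$. Put $\beta=e^{-(1-\eta/4)z}$. Since $(1-\pi)^nP_0\le P_1$, a segment with such data has posterior probability at least $\beta/3$ of being of type 2.

Let $V_i$ be the sum of $\hat\sigma_t^2/v$ over the $i$-th plateau. Give each type 2 plateau one random sign as its weight, and give all other times weight zero. Then $TD(q)=\sum_{i\text{ of type }2}\pm(rV_i-n)$. Let $\mathcal E$ be the event that some segment with typical data in the support of $P_1$ has $rV_i-n>E$. This event depends only on the data. Considering the first such segment, we get $e^{-z}\ge\PP(\mathcal E)\beta/6$. For large $z$ it follows that, with probability at least $3/4$,
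\begin{equation}\label{eq:ceiling}
V_i\le(E+n)/r\quad\text{for every typical segment $i$ of type 1}.
\end{equation}
Let $N_1$ be the number of type 1 segments. By Chebyshev's inequality, $N_1\ge N/6$ except with probability $8/N$. In both steps below $N$ is large, because $T/L\ge C$ and $r$ is large.

\medskip\noindent\emph{Step 3: peaks without outliers.}
Take $d=0$ and $N=\lfloor\min(T/L,r)\rfloor$. With positive probability, the following all hold: \eqref{eq:ceiling}; $N_1\ge N/6$; every type 1 segment is typical; and $\sum_{i\text{ of type }1}(V_i-n)\ge-E$. The last event corresponds to weight one on the type 1 plateaus. On their intersection,
\[
N_1n-E\le N_1(E+n)/r\le E+n.
\]
Hence $E\ge Nn/24\ge c\min(T,nr)$.

\medskip\noindent\emph{Step 4: peaks with outliers.}
Suppose $n^2r\le T$. Take $d=\sqrt{r/T}\le1/m$ and $N=\lfloor T/L\rfloor$. Let $\mathcal U_0$ be the set of type 0 segments. Split the type 1 segments into $\mathcal U_1$, those without an outlier, and $\mathcal O$, the others.

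The type probabilities were chosen so that, given its data, a segment is equally likely to lie in $\mathcal U_0$ and in $\mathcal U_1$. The segments are independent, so $(\text{data},\mathcal U_0)$ and $(\text{data},\mathcal U_1)$ have the same law. Using weight one on the type 0 plateaus, we conclude that
\[
\sum_{i\in\mathcal U_1}(V_i-n)\le E
\]
except with probability $e^{-z}$. Using weight one on the type 1 plateaus, whose variance is $v(1+d)$, we find that
\[
\sum_{i\in\mathcal U_1\cup\mathcal O}(V_i-n)\ge dnN_1-2E
\]
except with probability $e^{-z}$.

Next, $\EE|\mathcal O|\le T\pi=r/\kappa$. So $|\mathcal O|\le10r/\kappa$ except with probability $1/10$, and all segments of $\mathcal O$ are typical except with probability $1/(\kappa r)$. With positive probability, all these events hold together with \eqref{eq:ceiling} and $N_1\ge N/6$. Then
\[
\frac{dnN}6-3E\le\sum_{i\in\mathcal O}(V_i-n)\le|\mathcal O|\frac Er\le\frac{10E}\kappa.
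\]
Since $nN\asymp T$, this gives $E\ge c\sqrt{Tr}$.

If instead $n^2r>T$, then $nr>\sqrt{Tr}$ and Step 3 applies. In all cases, $\varepsilon\ge c\min\{1,\sqrt{r/T}+nr/T\}$. Finally, $r\ge e^{(1-\eta/2)H_0-2}$ and $n\ge m=Kz/H_0^2$. These give $r\ge c\rho_-$ and $nr\ge cz\rho_-$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
Let $\Lambda=\min\{z,\sqrt{T/z}\}\to\infty$. We have $m_*\ge Kz/\log^2z\to\infty$ and $\rho_\pm=\Lambda^{(1\pm\eta)\sqrt{m_*/m}}$. Also, for any $\rho>0$,
\[
\frac{\sqrt{\rho/T}+z\rho/T}{\sqrt{z/T}}=\sqrt{\frac\rho z}+\frac\rho{\sqrt{T/z}}.
\]
This tends to zero if $\rho/\Lambda\to0$ and to infinity if $\rho/\Lambda\to\infty$. In case (i), $\rho_+/\Lambda\to0$ for every small $\eta$. Apply Theorems \ref{thm:upper} and \ref{thm:lower} and let $\eta\downarrow0$. In case (ii), by monotonicity we may take $m=(1-\delta)m_*$. Then $\rho_-/\Lambda\to\infty$ for small $\eta$, and Theorem \ref{thm:lower} applies.
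\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:rough}]
For the upper bound, use the zero proxy, or use $X_t^2$ and Chebyshev's inequality.

For the lower bound, suppose \eqref{eq:goal} holds with $\varepsilon\le1/8$. Put $\beta=80e^{-z}/T$ and $u=\sqrt{\beta/\min(\kappa,1)}$, so that $u\le1/8$ for large $z$. For any $y\in\{u,1\}^T$, consider the model $X_t^2=\sigma_t^2=y_t$ with $q_t=\one\{y_t=1,\ \hat\sigma_t^2(y)<1/2\}$. In this model $D(q)$ is deterministic. Hence at most $2T\varepsilon\le T/4$ indices have $y_t=1$ and $\hat\sigma_t^2(y)<1/2$.

Now label each time \emph{high} or \emph{low} by a fair coin. At a high time, $X_t^2=1$. At a low time, $X_t^2=1$ with probability $\beta$ and $X_t^2=u$ otherwise. A low time has $\sigma_t^2\in[u,2u]$ and $\mathrm{Var}(X_t^2)\le\beta\le\kappa u^2$, so Assumption \ref{a1} holds given the labels.

With probability at least $1/2$, at least $T/2$ squared returns equal one, and then at least $T/4$ of these have $\hat\sigma_t^2\ge1/2$. Given the data, each of them is low independently with probability $\beta/(1+\beta)\ge\beta/2$. Take independent random signs as weights. Then $T|D(q)|\ge1/(4u)-1\ge1/(8u)$ with probability at least $(1-e^{-T\beta/8})/4>e^{-z}$. Therefore $\varepsilon\ge1/(8uT)\ge c\sqrt{e^z/T}$.
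\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:aware}]
Put $a_t=g_t/G_t\in[-1,1]$.

(i) With $u_t=\lambda G_t\sigma_t^2/Q\le\lambda$ we have $g_t(\hat\sigma_t^2-\sigma_t^2)=(Q/\lambda)a_t\{\psi(u_t\xi_t)-u_t\}$. Apply Lemma \ref{lem:basic}(ii), and note that $\{z+T\chi(\lambda)\}/(\lambda T)\le e^\lambda\{1+\lambda/(6\kappa)\}\kappa\lambda$.

(ii) Let $\tau=\sqrt{vT/z}$ and $x_t=G_tX_t^2/\tau$. On the event in the statement, $\sum_t\EE(x_t^2\mid\cF_{t-1})\le z$. For $|a|\le1$ and $x\ge0$,
\[
e^{a\min(x,1)}\le1+a\min(x,1)+\tfrac34x^2\le1+ax+x^2.
\]
Successive conditioning and Markov's inequality show that, except with probability $2e^{-z}$,
\[
\Big|\sum_ta_t\{\min(x_t,1)-\EE(x_t\mid\cF_{t-1})\}\Big|\le z+\sum_t\EE(x_t^2\mid\cF_{t-1}).
\]
By Lemma \ref{lem:basic}(iii), except with probability $e^{-z}$, the number of $x_t$ exceeding one is at most $e\sum_t\EE(x_t^2\mid\cF_{t-1})+z$. On the event in the statement this is less than $4z$, so $\hat\tau\le\tau$. At most $4z$ of the numbers $G_tX_t^2$ exceed $\hat\tau$. Clipping them at $\hat\tau$ in place of $\tau$ therefore changes them by at most $4z\tau$ in total. Hence $T|\widetilde D(g)|\le6z\tau$.
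\end{proof}

\end{document}
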